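\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{A first-moment proof of polynomial growth in\\
degree-dependent first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In degree-dependent first passage percolation, the time needed to cross an edge
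of a spatial scale-free graph is an iid variable multiplied by a power of the
weights of its endpoints. Komj\'athy, Lapinskas, Lengler and Schaller proved a
sharp polynomial lower bound on the transmission time between distant vertices,
and showed that under strong penalties this time is linear in the Euclidean
distance. We give short, self-contained proofs of both results. For the lower
bounds we replace multi-scale renormalisation by a union bound, which shows that
atypically cheap edges cover at most half of the Euclidean length of any long
path from the origin. For the linear upper bound we follow a straight line and
bypass its defects through vertices of higher weight. This needs no input from
Bernoulli percolation, and it extends the result to dimension one.
\end{abstract}

\section{Introduction}

First passage percolation (FPP) turns a graph into a random metric space by
giving each edge a random cost. In the one-dependent version ($1$-FPP) of
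\cite{KLL}, an edge $xy$ costs $L_{xy}(W_xW_y)^\mu$. Here the $L_{xy}$ are iid
and the weight $W_x$ governs the expected degree of $x$, so the exponent $\mu$
penalises transmission through hubs. On spatial graphs with infinite-variance
degrees, Komj\'athy, Lapinskas, Lengler and Schaller \cite{KLL,KLLS1,KLLS} found
four phases. As $\mu$ grows, the transmission time from $0$ to a distant
vertex $x$ is
\begin{enumerate}
\item[(i)] of constant order;
\item[(ii)] at most polylogarithmic in $|x|$;
\item[(iii)] equal to $|x|^{\eta_0+o(1)}$, with an explicit $\eta_0<1$;
\item[(iv)] of order $|x|$.
\end{enumerate}
The paper \cite{KLLS} establishes the lower bound in (iii) and both bounds in
(iv). We reprove these results in their full generality, including finite graphs
and limit cases, and remove the assumption $d\ge2$ from the upper bound.

\medskip\noindent
\textbf{Lower bounds in this and related models.}
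Berger \cite{Berger} proved that graph distances in sparse long-range
percolation are at least linear. He defines good boxes recursively on
factorially growing scales. One induction shows that boxes are likely to be
good, and a second, based on cutting paths into pieces, shows that good boxes
are slow to cross. This scheme was adapted to scale-free percolation in
\cite{DHW}, to $1$-FPP in \cite{KLLS}, and to general weakly correlated graphs
by L\"uchtrath \cite{Lu}. For long-range FPP on the complete graph, polynomial
and linear lower bounds are due to Chatterjee and Dey \cite{CD} and, with vertex
weights, to Chatterjee, Dey and Kim \cite{CDK}. These proofs also use a
recursion over scales. The proof below has no boxes and no induction.

\subsection{Main methodological contributions}

To prove a lower bound of order $|x|^\eta$ with $\eta\le1$, call an edge of
length $s$ \emph{cheap} if it costs at most $\kappa s^\eta$. Since
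$s\mapsto s^\eta$ is subadditive, it suffices to show that cheap edges cover at
most half of the Euclidean length of a path. A first moment bound shows that, on
every path of length at most $R$ from the origin, the $m$-th longest cheap edge
has length at most a small multiple of $(R/m)^\gamma$, where $\gamma<1$. Summing
over $m$ finishes the proof.

The strategy comes from Gou\'er\'e and Marchand \cite{GM}, who proved linear
growth in Deijfen's continuum model by bounding the share of a path that lies in
``fast'' balls. They built on the greedy lattice animal estimates of
\cite{CGGK,Martin}, and the computation in Lemma~\ref{lem:chain} adapts
\cite[Lemma~2.1]{GM} from points to edges. Our observation is that this strategy
can replace Berger's scheme altogether, also in the sublinear phase. The
dependence between costs disappears once we look at every second edge of a
path. Ranking the edges by length gives an almost sure bound in every
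dimension, without a subadditive ergodic theorem. The only input from the model
is an estimate for one edge. We get it from a moment bound, similar to
\cite[Remark~1.14]{CDK}, in place of the case-by-case integration in
\cite[Lemma~2.2]{KLLS}.

\emph{The upper bound.}
The proof in \cite{KLLS} starts from the fact that vertices of weight about $M$
in a region of volume about $M^2$ span a dense random graph. It fixes one large
$M$, couples to bond percolation, and develops variants of the theorems of Antal
and Pisztora \cite{AP} and of Deuschel and Pisztora \cite{DP}. We keep the
starting point but use it for all $M$. A defect on the straight line can then be
bypassed by moving to larger weights, and Chebyshev's inequality controls the
total cost. Climbing through weight layers is a standard device
\cite{DHH,BKL}, and summing the costs of bypasses along a fixed line is the idea
behind \cite{AP}.

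\subsection{Graph Models}

\begin{definition}[SFP, IGIRG, GIRG]
Let $d\ge1$, $\tau>2$ and $\alpha>1$. The vertex set of \emph{scale-free
percolation} (SFP) is $\Z^d$. That of the \emph{infinite geometric inhomogeneous
random graph} (IGIRG) is a Poisson process of unit intensity on $\R^d$. Vertices
carry iid weights $W_x\ge1$ with $\pr(W>w)=\ell(w)w^{1-\tau}$, where $\ell$ is
slowly varying. Given positions and weights, the pairs $xy$ are edges
independently with probabilities $h(x-y,W_x,W_y)$, where for constants
$\underline c,\overline c>0$,
\begin{equation}\label{eq:h}
\underline c\,\min\{1,ww'/|z|^d\}^\alpha\le h(z,w,w')\le
\overline c\,\min\{1,ww'/|z|^d\}^\alpha .
\end{equation}
We write $G$ for either graph. The finite \emph{GIRG} $G_n$ is the subgraph of
IGIRG induced by the cube $Q_n$ with centre $0$ and volume $n$.
\end{definition}

\begin{definition}[$1$-FPP]
Let $\mu\ge0$ and let the $L_{xy}$ be iid copies of a variable $L\in[0,\infty)$
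with distribution function $F_L$. The \emph{cost} of an edge is
$\calC(xy):=L_{xy}(W_xW_y)^\mu$, and the cost $\calC(\pi)$ of a path is the sum
over its edges. The \emph{cost-distance} $d_\calC(x,y)$ is the infimum of the
costs of paths from $x$ to $y$.
\end{definition}

\begin{assumption}\label{ass:L}
For some $\beta,t_0,c_1,c_2>0$ we have $c_1t^\beta\le F_L(t)\le c_2t^\beta$ on
$[0,t_0]$.
\end{assumption}

For IGIRG, let $G^u$ and $G^{u,v}$ be the Palm versions, obtained from $G$ by
adding vertices at $u$, or at $u$ and $v$, with fresh weights, edges and costs.
We couple them so that $G^u$ and $G^v$ are induced subgraphs of $G^{u,v}$. For
SFP we take $u,v\in\Z^d$ and all these graphs equal $G$. Statements about
prescribed vertices refer to the graph in which they have been added.

\subsection{Results}

For $\alpha>2$ and $\tau\in(2,3]$ put
\[
\mu_{\log}:=\frac{3-\tau}{\beta},\qquad
\mu_{\mathrm{pol},\alpha}:=\frac{\alpha+1-\tau}{d(\alpha-2)},\qquad
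\mu_{\mathrm{pol}}:=\max\Big\{\mu_{\log}+\frac1d,\ \mu_{\mathrm{pol},\alpha}\Big\},
\]
\[
\eta_*:=\min\big\{d(\mu-\mu_{\log}),\ \mu/\mu_{\mathrm{pol},\alpha}\big\},
\qquad \eta_0:=\min\{1,\eta_*\}.
\]
Then $\eta_*>0$ exactly when $\mu>\mu_{\log}$, and $\eta_*>1$ exactly when
$\mu>\mu_{\mathrm{pol}}$. In particular $\eta_0$ is the exponent of \cite{KLLS}.
The first result contains Theorems~1.4 and~1.12(1) of that paper.

\begin{theorem}[Polynomial Lower Bound]\label{thm:poly}
Let $\alpha>2$, $\tau\in(2,3]$ and $\mu>\mu_{\log}$, let Assumption~\ref{ass:L}
hold, and fix $\eps>0$. In SFP, IGIRG and GIRG there is an almost surely finite
$r$, not depending on $n$, such that
\[
d_\calC(0,x)\ge|x|^{\eta_0-\eps}\qquad\text{for all vertices $x$ with }|x|\ge r.
\]
Moreover $\pr(r>t)=O(t^{-\delta})$ for some $\delta>0$.
\end{theorem}

For $\tau\in(2,3)$ there is a unique infinite component $\calC_\infty$, see
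Lemma~\ref{lem:infinite}. For $d\ge2$, the next two results are Theorems~1.8
and~1.10 of \cite{KLLS}. For $d=1$, the upper bound recorded there is
$|x|^{1+o(1)}$.

\begin{theorem}[Linear Regime]\label{thm:linear}
Let $d\ge1$, $\alpha>2$, $\tau\in(2,3)$ and $\mu>\mu_{\mathrm{pol}}$, and let
Assumption~\ref{ass:L} hold. There are constants $\kappa_1,\kappa_2>0$ such that
in SFP and IGIRG,
\[
\lim_{|x|\to\infty}\pr\big(\kappa_1|x|<d_\calC(0,x)<\kappa_2|x|
\ \big|\ 0,x\in\calC_\infty\big)=1.
\]
\end{theorem}

\begin{theorem}[Finite graphs]\label{thm:finite}
Under the hypotheses of Theorem~\ref{thm:linear}, let $u_n,v_n$ be independent
uniform vertices of the largest component $\calC_{\max}^{(n)}$ of $G_n$. Then,
with cost-distances taken in $G_n$,
\[
\lim_{n\to\infty}\pr\big(\kappa_1|u_n-v_n|<d_\calC(u_n,v_n)<\kappa_2|u_n-v_n|\big)=1.
\]
\end{theorem}

\subsubsection{Limit Cases and Extensions}

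By $\alpha=\infty$ we mean that \eqref{eq:h} is replaced by two conditions:
$h(z,w,w')\ge\underline c$ if $ww'\ge|z|^d$, and $h(z,w,w')=0$ if
$ww'<c'|z|^d$, for some $c'\in(0,1]$. We then set
$\mu_{\mathrm{pol},\alpha}:=1/d$. By Assumption~\ref{ass:L} with $\beta=\infty$
we mean that $F_L(t)=o(t^b)$ as $t\to0$ for every $b>0$. We then set
$\mu_{\log}:=0$. \emph{All statements and proofs in this paper allow
$\alpha=\infty$, $\beta=\infty$, or both.} This covers
\cite[Theorem~1.11]{KLLS}.

The last result is \cite[Theorem~1.12(2)]{KLLS}. For $\tau>3$ it includes
classical FPP ($\mu=0$) and graph distances ($\mu=0$, $L\equiv1$).

\begin{theorem}[Linear Lower Bound]\label{thm:linlower}
Let $\alpha>2$. Suppose that either $\tau>3$, $\mu\ge0$ and $\pr(L>0)=1$, or
$\tau\in(2,3]$, $\mu>\mu_{\mathrm{pol}}$ and Assumption~\ref{ass:L} holds. Then
there is $\kappa_1>0$ such that in SFP and IGIRG, almost surely,
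$d_\calC(0,x)\ge\kappa_1|x|$ for all vertices $x$ with $|x|$ large enough.
\end{theorem}

\subsection{Organisation of the paper}

Section~\ref{sec:lower} proves all the lower bounds, and in particular
Theorems~\ref{thm:poly} and~\ref{thm:linlower}. Section~\ref{sec:upper} proves
the upper bound and deduces Theorems~\ref{thm:linear} and~\ref{thm:finite}. The
appendix proves two known facts about the infinite component.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $B_r(z)$ for the closed Euclidean
ball, and $[u,v]$ for the segment from $u$ to $v$. The \emph{length} of an edge
$e=xy$ is $|e|:=|x-y|$, and that of a path is $\len(\pi):=\sum_{e\in\pi}|e|$.
Paths are self-avoiding. When we concatenate paths we erase loops, which does
not increase the cost. The measure $\nu$ is Lebesgue measure for IGIRG and
counting measure on $\Z^d$ for SFP. Constants may depend on the parameters of
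the model, including the laws of $W$ and $L$, and on the exponents that we fix.
The constants $c,C>0$ may change from line to line.

Slowly varying functions satisfy $\ell(w)=w^{o(1)}$ \cite[Section~1.3]{BGT}.
Hence
\begin{equation}\label{eq:W}
\E[W^s]<\infty\ \text{ for }s<\tau-1,\qquad
\pr(w<W\le\lambda w)=w^{1-\tau+o(1)}\ \text{ for fixed }\lambda>1.
\end{equation}
For IGIRG we use the Mecke formula \cite[Theorem~4.4]{LP}: the expectation of a
nonnegative sum over ordered $j$-tuples of distinct Poisson points is the
integral over $(\R^d)^j$ of the expected summand, computed with the $j$ points
added to the process.

\section{Lower Bounds}\label{sec:lower}

Throughout this section $\alpha>2$, and we fix $\eta\in(0,1]$ such that one of
the following holds:
\begin{enumerate}
\item[(A)] $\tau\in(2,3]$, Assumption~\ref{ass:L} holds, and $\eta<\eta_*$;
\item[(B)] $\tau>3$ and $\pr(L>0)=1$.
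\end{enumerate}
In both cases $F_L(0)=0$. Given $\kappa\in(0,1]$, call an edge $e$ \emph{cheap}
if $\calC(e)\le\kappa|e|^\eta$. Two vertices at displacement $z\ne0$ are joined
by a cheap edge with probability
\[
p_\kappa(z):=\E\big[h(z,W,W')\,F_L\big(\kappa|z|^\eta(WW')^{-\mu}\big)\big],
\]
where $W,W'$ are independent weights. We set $p_\kappa(0):=0$ and
$\rho(s):=\int_{|z|>s}p_\kappa(z)\,\nu(\mathrm dz)$.

\subsection{The probability of a cheap edge}

\begin{lemma}\label{lem:edge}
There are $\sigma>2d$ and $C$ such that for all $\kappa\in(0,1]$ and $z\ne0$,
\[
p_\kappa(z)\le\min\big\{F_L(\kappa|z|^\eta),\ C|z|^{-\sigma}\big\}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $WW'\ge1$. For the second, note that for all
finite $a\in[0,\alpha]$ and $b\in[0,\beta]$ there is $C$ with
\begin{equation}\label{eq:powers}
h(z,w,w')\le C\,(ww'/|z|^d)^a\qquad\text{and}\qquad F_L(t)\le Ct^b
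\end{equation}
for all values of the arguments. For $b=0$ this needs no assumption on $L$.
Therefore
\[
p_\kappa(z)\le C\,|z|^{-(da-\eta b)}\,\E[W^{a-\mu b}]^2 .
\]
By \eqref{eq:W} it suffices to achieve $\sigma:=da-\eta b>2d$ and
$a-\mu b<\tau-1$. A suitable $a$ exists as soon as $b$ satisfies
\begin{equation}\label{eq:b}
2+\eta b/d<\alpha\qquad\text{and}\qquad 2+\eta b/d<\tau-1+\mu b .
\end{equation}
In case (B) take $b=0$. In case (A), the bound $\eta<d(\mu-\mu_{\log})$ gives
$\mu-\eta/d>0$ and
\[
b_0:=\frac{3-\tau}{\mu-\eta/d}\in[0,\beta).
\]
The second inequality in \eqref{eq:b} says that $b>b_0$. The first one holds at
$b=b_0$: this is trivial for $\alpha=\infty$, and otherwise it rearranges to
$\eta(\alpha+1-\tau)<d\mu(\alpha-2)$, which is
$\eta<\mu/\mu_{\mathrm{pol},\alpha}$. So any $b$ slightly larger than $b_0$
works.
\end{proof}

\subsection{Cheap edges along a path}

\begin{lemma}\label{lem:chain}
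There is $C_d$, depending only on $d$, such that the following holds for all
integers $1\le m\le R$ and all $s\ge0$. The probability that some path from $0$
of length at most $R$ contains $m$ vertex-disjoint cheap edges, all longer than
$s$, is at most
\[
\big(C_d\,(R/m)^d\rho(s)\big)^m .
\]
\end{lemma}

\begin{proof}
List the $m$ edges as $u_1v_1,\dots,u_mv_m$, in the order and direction in which
the path traverses them. These $2m$ vertices are distinct, and only $u_1$ can be
the origin. Put $v_0:=0$, $g_i:=u_i-v_{i-1}$ and $z_i:=v_i-u_i$. The triangle
inequality gives $\sum_i|g_i|\le R$, so
\[
\prod_{i=1}^m e^{1-m|g_i|/R}\ge1 .
\]
The probability in question is thus at most the expected sum of this product
over all tuples $(u_1,v_1,\dots,u_m,v_m)$ of distinct vertices in which only
$u_1$ may be $0$ and each $u_iv_i$ is a cheap edge longer than $s$.

Disjoint pairs of vertices share no weight. So, given the positions, the $m$
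pairs are all cheap edges with probability $\prod_ip_\kappa(z_i)$. We now sum
over positions for SFP, or apply the Mecke formula for IGIRG. In the variables
$g_i,z_i$ the integral factorises, and it is at most
\[
\Big(e\,\rho(s)\Big(1+\int e^{-m|g|/R}\,\nu(\mathrm dg)\Big)\Big)^m ,
\]
where the summand $1$ accounts for the case $u_1=0$. Since $m\le R$, the inner
bracket is at most $(R/m)^d$ times a constant that depends only on $d$.
\end{proof}

\begin{proposition}[Long paths are expensive]\label{prop:lower}
There are $\kappa,\delta,C>0$ such that for all $t\ge1$, with probability at
least $1-Ct^{-\delta}$, every path $\pi$ from $0$ with $\len(\pi)\ge t$
satisfies
\[
\calC(\pi)\ge\kappa\,(\len(\pi)/2)^\eta .
\]
\end{proposition}

\begin{proof}
Take $\sigma>2d$ from Lemma~\ref{lem:edge}. Fix $q\in(d,\sigma-d)$ and
$\gamma\in(d/q,1)$, and put $\delta:=\gamma q-d>0$ and $\xi:=(1-\gamma)/8$. By
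Lemma~\ref{lem:edge} and dominated convergence,
\[
J(\kappa):=\int(1+|z|/\xi)^q\,p_\kappa(z)\,\nu(\mathrm dz)\longrightarrow0
\qquad\text{as }\kappa\to0 .
\]
Fix $\kappa$ with $C_dJ(\kappa)\le1/2$. For integers $1\le m\le R$ define
\[
s_m:=\xi\big((R/m)^\gamma-1\big).
\]
Markov's inequality gives
$\rho(s_m)\le J(\kappa)(1+s_m/\xi)^{-q}=J(\kappa)(m/R)^{d+\delta}$. Let $E_R$ be
the event that, for some $m\le R$, the event of Lemma~\ref{lem:chain} occurs
with $s=s_m$. Then
\[
\pr(E_R)\le\sum_{m=1}^R\Big(\frac12\Big(\frac mR\Big)^\delta\Big)^m
\le R^{-\delta}\sum_{m\ge1}m^\delta2^{-m}\le CR^{-\delta}.
\]
So with probability at least $1-Ct^{-\delta}$, the event $E_R$ fails for every
power of two $R\ge t$. Assume this from now on.

Let $\pi$ be a path from $0$ with $\len(\pi)\ge t$, and let $R$ be the power of
two with $R/2<\len(\pi)\le R$. The cheap edges in odd positions of $\pi$ are
vertex-disjoint. Since $E_R$ fails, the $m$-th longest of them has length at
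most $s_m$, whenever it exists and $m\le R$. As $s_R=0$, there are fewer than
$R$ of them. Their total length is therefore at most
\[
\sum_{m=1}^Rs_m\le\xi\int_0^R(R/y)^\gamma\,\mathrm dy=\frac R8 .
\]
The same holds for the even positions. Hence the cheap edges of $\pi$ have total
length at most $R/4<\len(\pi)/2$. Since $\eta\le1$,
\[
\calC(\pi)\ge\kappa\sum_{e\in\pi\text{ not cheap}}|e|^\eta
\ge\kappa\Big(\sum_{e\in\pi\text{ not cheap}}|e|\Big)^\eta
\ge\kappa\,(\len(\pi)/2)^\eta.\qedhere
\]
\end{proof}

\subsection{Proofs of lower bounds}

\begin{proof}[Proof of Theorems~\ref{thm:poly} and~\ref{thm:linlower}]
Every path from $0$ to $x$ has length at least $|x|$. By
Proposition~\ref{prop:lower}, with probability at least $1-Ct^{-\delta}$,
\[
d_\calC(0,x)\ge\kappa(|x|/2)^\eta\qquad\text{for all vertices $x$ with }|x|\ge t.
\]
In particular this holds almost surely for some $t$. Under the hypotheses of
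Theorem~\ref{thm:linlower} we may take $\eta=1$, which proves that theorem. For
Theorem~\ref{thm:poly} take $\max\{0,\eta_0-\eps\}<\eta<\eta_0$. Then (A) holds,
and $\kappa(|x|/2)^\eta\ge|x|^{\eta_0-\eps}$ once $|x|$ exceeds a constant.
Every $G_n$ is a subgraph of IGIRG, so the same $r$ serves for all $n$.
\end{proof}

For Theorems~\ref{thm:linear} and~\ref{thm:finite} we need a version with two
prescribed vertices.

\begin{corollary}\label{cor:two}
Suppose that $\eta=1$, and let $\kappa_1:=\kappa/5$ with $\kappa$ from
Proposition~\ref{prop:lower}. With probability tending to $1$ as
$|u-v|\to\infty$, every path $\pi$ from $u$ to $v$ in $G^{u,v}$ costs at least
$\kappa\len(\pi)/4$. On this event $d_\calC(u,v)>\kappa_1|u-v|$.
\end{corollary}

\begin{proof}
The pair $uv$ is a cheap edge with probability $p_\kappa(u-v)\to0$, which deals
with the one-edge path. Cut any other path $\pi$ at an interior vertex. This
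gives a path from $u$ in $G^u$ and a path from $v$ in $G^v$, one of which has
length at least $\len(\pi)/2$. Now apply Proposition~\ref{prop:lower} at $u$ and
at $v$ with $t=|u-v|/2$.
\end{proof}

\section{Linear Regime, Upper Bound}\label{sec:upper}

In this section $\tau\in(2,3)$. Up to and including
Proposition~\ref{prop:upper}, the values of $d\ge1$, $\alpha>1$ and $\mu\ge0$
and the law of $L$ are arbitrary. Fix $t_1$ with $F_L(t_1)>0$, and call an edge
$e$ \emph{usable} if $L_e\le t_1$.

\subsection{Dense sets at every level}

For $k\ge0$ let $w_k:=2^{(k+1)d/2}$ and $I_k:=(w_k,w_{k+1}]$. By \eqref{eq:W},
\begin{equation}\label{eq:count}
2^{kd}\,\pr(W\in I_{k+1})=2^{kd(3-\tau)/2+o(k)},
\end{equation}
which grows exponentially in $k$.

\begin{definition}\label{def:good}
For $z\in\R^d$, let $U_k(z)$ be the set of vertices of $G$ in $B_{2^k}(z)$ with
weight in $I_k\cup I_{k+1}$. This set is \emph{good} if
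\begin{enumerate}
\item[(i)] it contains a vertex with weight in $I_{k+1}$, and
\item[(ii)] any two of its vertices are joined within the set by a path of two
usable edges.
\end{enumerate}
Otherwise it is \emph{bad}.
\end{definition}

For IGIRG, these sets do not involve the added vertices. The vertex in (i) shows
that
\begin{equation}\label{eq:overlap}
U_k(z)\cap U_{k+1}(z')\ne\emptyset
\qquad\text{if $U_k(z)$ is good and }|z-z'|\le2^k .
\end{equation}

\begin{lemma}\label{lem:good}
There are $c,C>0$ such that $\pr(U_k(z)\text{ is bad})\le\psi_k:=C\exp(-2^{ck})$
for all $k$ and $z$.
\end{lemma}

\begin{proof}
Let $M:=|U_k(z)|$, and let $N\le M$ count the vertices of $U_k(z)$ with weight
in $I_{k+1}$. Any $x,y\in U_k(z)$ satisfy $W_xW_y\ge w_k^2\ge|x-y|^d$. So, given
positions and weights, the pairs in $U_k(z)$ are usable edges independently,
each with probability at least $p:=\underline cF_L(t_1)$. Thus (ii) fails with
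conditional probability at most $M^2e^{-p^2(M-2)}\le Ce^{-p^2N/2}$, and (i)
fails only if $N=0$. Since $N$ is Poisson or binomial,
\[
\pr(U_k(z)\text{ is bad})\le C\,\E[e^{-p^2N/2}]\le Ce^{-c\,\E[N]} .
\]
By \eqref{eq:count}, $\E[N]$ grows exponentially in $k$, uniformly in $z$.
\end{proof}

Let $K(z)$ be the least $K\ge0$ such that $U_k(z)$ is good for all $k\ge K$. It
is almost surely finite by the Borel--Cantelli lemma. We call
$T(z):=\bigcup_{k\ge K(z)}U_k(z)$ the \emph{tower} at $z$, and
$A(z):=U_{K(z)}(z)$ its \emph{base}. By Definition~\ref{def:good} and
\eqref{eq:overlap}, each tower is infinite and connected, and any two towers
meet.

\subsection{Linear costs along a segment}

\begin{lemma}\label{lem:line}
There is $\kappa'>0$ such that the following holds with probability tending to
$1$ as $D:=|u-v|\to\infty$, uniformly in $u,v$. Every vertex of $A(u)$ is joined
to every vertex of $A(v)$ by a path in $G$ that costs at most $\kappa'D$ and
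stays within distance $\sqrt D$ of $[u,v]$.
\end{lemma}

\begin{proof}
Let $\Lambda:=2^{d\mu+1}$. Any two vertices of a good set of level $k$ are
joined within that set at cost at most $2t_1w_{k+2}^{2\mu}\le C\Lambda^k$.
Suppose that $|z-z'|\le1$, and let $K:=\max\{K(z),K(z')\}$. All sets in the list
\[
U_{K(z)}(z),\ \dots,\ U_K(z),\ U_{K+1}(z'),\ U_K(z'),\ \dots,\ U_{K(z')}(z')
\]
are good, and consecutive ones intersect by \eqref{eq:overlap}. Each level
occurs at most twice. So any vertex of $A(z)$ is joined to any vertex of $A(z')$
at cost at most $C\Lambda^K$, by a path within distance $2^{K+1}$ of $\{z,z'\}$.

Let $m:=\lceil D\rceil$ and let $u=z_0,z_1,\dots,z_m=v$ be equally spaced on
$[u,v]$. For $D\ge1$ the spacing lies in $[1/2,1]$. Let $X_k$ count the indices
$i$ for which $U_k(z_i)$ is bad. For each $i$, either $K(z_i)=0$ or the set of
level $K(z_i)-1$ at $z_i$ is bad. Hence passing through $A(z_0),\dots,A(z_m)$ in
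turn costs at most
\[
C\sum_{i=0}^m\Lambda^{K(z_i)}\le C(m+1+X),
\qquad\text{where }X:=\sum_{k\ge0}\Lambda^{k+1}X_k .
\]
If $|i-j|>2^{k+2}$, then $U_k(z_i)$ and $U_k(z_j)$ lie in disjoint balls, so
they are bad independently. Therefore
\[
\E[X_k]\le(m+1)\psi_k,\qquad \Var(X_k)\le(m+1)2^{k+4}\psi_k .
\]
Since $\psi_k$ decays faster than any exponential, summing the means and the
standard deviations gives $\E[X]\le Cm$ and $\sqrt{\Var(X)}\le C\sqrt m$. By
Chebyshev's inequality, $X\le(C+1)m$ with probability $1-O(1/m)$. This bounds
the cost. Finally, for $D>4$,
\[
\pr\big(2^{K(z_i)+1}>\sqrt D\text{ for some }i\big)
\le(m+1)\sum_{k:\,2^{k+2}>\sqrt D}\psi_k\longrightarrow0 ,
\]
which bounds the distance from $[u,v]$.
\end{proof}

\subsection{Connecting the endpoints}

The next lemma is known: see \cite{DHH,DW} for uniqueness, and
\cite[Claim~3.10]{KLLS} for the two-point bound when $d\ge2$. The appendix has a
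short proof that covers every $h$ and $d$ allowed here.

\begin{lemma}\label{lem:infinite}
Each of $G$, $G^u$ and $G^{u,v}$ almost surely has exactly one infinite
component $\calC_\infty$. There is $c_0>0$ such that
$\pr(u\in\calC_\infty)\ge c_0$ in $G^u$, and
$\pr(u,v\in\calC_\infty)\ge c_0^2$ in $G^{u,v}$, for all $u\ne v$.
\end{lemma}

\begin{proposition}\label{prop:upper}
Let $\kappa_2:=\kappa'+3$. The following holds with probability tending to $1$
as $D:=|u-v|\to\infty$, uniformly in $u,v$. If $u$ and $v$ are connected in
$G^{u,v}$, then they are joined by a path that costs less than $\kappa_2D$ and
stays within distance $\sqrt D$ of $[u,v]$.
\end{proposition}

\begin{proof}
By translation invariance we may keep $u$ fixed. Let $\Gamma$ be the component
of $u$ in $G^u$. Neither $\Gamma$ nor $A(u)$ depends on $v$.

Suppose that $\Gamma$ is finite and that $u$ is connected to $v$ in $G^{u,v}$.
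For SFP this means that $\Gamma$ is finite with diameter at least $D$, which has
probability $o(1)$. For IGIRG it means that the added vertex $v$ has a neighbour
in $\Gamma$. By \eqref{eq:powers} with $a=1$, the conditional probability of
this given $G^u$ is at most $C\sum_{y\in\Gamma}W_y|y-v|^{-d}$, which tends to
$0$ when $\Gamma$ is finite. By bounded convergence the probability is again
$o(1)$.

If $\Gamma$ is infinite, then it contains $T(u)$ by uniqueness, so some finite
path joins $u$ to $A(u)$. For all large $D$ this path costs at most $D$ and lies
in $B_{\sqrt D}(u)$. Hence the probability that $\Gamma$ is infinite and no such
path exists is $o(1)$.

The same statements hold with $u$ and $v$ exchanged. It remains to join the two
end pieces by a path from Lemma~\ref{lem:line}. The total cost is at most
$(\kappa'+2)D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
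Since $\mu>\mu_{\mathrm{pol}}$, condition (A) holds with $\eta=1$. By
Corollary~\ref{cor:two} and Proposition~\ref{prop:upper}, the probability that
$0,x\in\calC_\infty$ and one of the two bounds fails tends to $0$. By
Lemma~\ref{lem:infinite}, the conditioning event has probability at least
$c_0^2$.
\end{proof}

On the same event, Corollary~\ref{cor:two} shows that every optimal path from
$0$ to $x$ has length at most $4\kappa_2|x|/\kappa$. In particular it stays in a
ball of radius $O(|x|)$, as in \cite[Corollary~1.9]{KLLS}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $Y_n$ count the ordered pairs of distinct vertices $u,v\in Q_n$ that are
connected in $G$, but whose cost-distance in $G_n$ is not strictly between
$\kappa_1|u-v|$ and $\kappa_2|u-v|$. Outside a subset of $Q_n^2$ of volume
$o(n^2)$, we have $|u-v|\ge\log n$ and both points are further than
$(\operatorname{diam}Q_n)^{1/2}$ from the boundary of $Q_n$. For such points the
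path of Proposition~\ref{prop:upper} lies in $Q_n$, by convexity. The bound of
Corollary~\ref{cor:two} passes to subgraphs. So the Mecke formula gives
$\E[Y_n]=o(n^2)$.

Let $N_n:=|\calC_\infty\cap Q_n|$. The graph $G$ is stationary, and it is
ergodic because its restrictions to disjoint regions are independent. By the
mean ergodic theorem \cite[Chapter~8]{LP}, $N_n/n$ converges in probability to
the intensity of $\calC_\infty$. This intensity is at least $c_0$, by the Mecke
formula and Lemma~\ref{lem:infinite}.

Of the $N_n^2$ ordered pairs in $\calC_\infty\cap Q_n$, at least $N_n^2-Y_n$ and
at most $N_n|\calC_{\max}^{(n)}|$ are connected in $G_n$. Hence
$|\calC_{\max}^{(n)}|\ge N_n-Y_n/N_n\ge c_0n/2$ with probability tending to $1$.
Given $G$, the pair $u_n,v_n$ violates the claimed bounds with probability at
most $Y_n/|\calC_{\max}^{(n)}|^2+1/|\calC_{\max}^{(n)}|$. This tends to $0$ in
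probability, which proves the theorem.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:infinite}]
\emph{Escaping through a half-space.}
Fix $k_0\ge0$ such that $\pr(W\in I_{k+1})>0$ for all $k\ge k_0$. Let $y$ be a
prescribed vertex of any given weight, and let $H$ be an open half-space bounded
by an axis-parallel hyperplane through $y$. Define the disjoint regions
\[
S_{k_0}:=H\cap B_1(y),\qquad
S_k:=H\cap\big(B_{2^k}(y)\setminus B_{2^{k-1}}(y)\big)\quad(k>k_0).
\]
Start from $y_{k_0-1}:=y$. For $k=k_0,k_0+1,\dots$ in turn, try to pick a
neighbour $y_k\in S_k$ of $y_{k-1}$ with weight in $I_{k+1}$. Every vertex
$x\in S_k$ with such a weight satisfies $W_xW_{y_{k-1}}\ge|x-y_{k-1}|^d$.
Indeed, for $k=k_0$ the distance is at most $1$. For $k>k_0$ it is at most
$2^{k+1}$ and both weights exceed $w_k$. So, given the earlier steps, step $k$
fails with probability at most
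\[
\exp\big(-\underline c\,\nu(S_k)\,\pr(W\in I_{k+1})\big).
\]
These numbers are less than $1$, and they are summable by \eqref{eq:count}. Thus
all steps succeed with probability at least some $c_0>0$ that does not depend on
$y$, $W_y$ or $H$. In that case $y_k\in U_{k+1}(0)$ for all large $k$, so $y$ is
connected to $T(0)$.

Taking $y=u$ gives the bound $c_0$. Distinct points $u,v$ differ in some
coordinate, so we can give them two half-spaces with disjoint closures. The two
constructions are then independent, which gives the bound $c_0^2$.

\emph{Uniqueness.}
List the vertices of $G^0$ as $0=x_0,x_1,\dots$ in order of increasing maximum
norm, breaking ties by a fixed rule. Let $\calF_j$ be generated by the
positions, weights, edges and costs among $x_0,\dots,x_j$. Let $F$ be the event
that $0$ is connected to $T(0)$, and let $F_j\in\calF_j$ be the event that $0$
is connected to $x_j$ within $\{x_0,\dots,x_j\}$.

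Some half-space $H$ as above, with $y=x_j$, misses the cube
$\{z:\|z\|_\infty\le\|x_j\|_\infty\}$. The $\sigma$-field $\calF_j$ reveals
nothing about the vertices in $H$ or their weights, and no edge with an endpoint
in $H$ has been examined. So the first part gives $\pr(F\mid\calF_j)\ge c_0$ on
$F_j$. If the component of $0$ is infinite, then infinitely many $F_j$ occur:
take the vertex of largest index on a path from $0$ to a far vertex. By L\'evy's
zero--one law, $\pr(F\mid\calF_j)$ converges almost surely to the indicator of
$F$. Hence $F$ occurs almost surely when the component of $0$ is infinite.

Any two towers meet. So by translation invariance, and the Mecke formula for
IGIRG, almost surely every infinite component of $G$ contains $T(0)$. Finally,
added vertices have finite expected degree, by \eqref{eq:powers} with
$1<a<\min\{\alpha,\tau-1\}$. Thus every infinite component of $G^u$ or $G^{u,v}$
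contains an infinite component of $G$, and uniqueness follows for these graphs
too.
\end{proof}

\end{document}
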